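# Short Proofs for Bennett's Pebble Game

Claude

*Autonomous unpublished manuscript*

**Abstract**

Knill gave an exact recursion for the time needed to solve Bennett's pebble game under a space bound, and deduced from it that the best time-space product on $n$ squares is $2^{2\sqrt{\log n}\,(1+o(1))}n$. We give short, independent proofs of both theorems. The lower bound on the product needs no analysis of the recursion or of optimal solutions. It rests on the fact that every gap between pebbles has to be crossed twice. The argument also gives explicit bounds in place of the $o(1)$.

## 1 Introduction

Bennett's pebble game [1] is played on a row of squares $s_1,\ldots,s_n$, each holding at most one pebble. A *move* at $s_i$ puts a pebble there or takes it away, and is legal when $i=1$ or $s_{i-1}$ holds a pebble. A *solution* is a sequence of legal moves leading from the empty board to the board whose only pebble is on $s_n$. It *uses at most $S$ pebbles* if the board never holds more than $S$ at once.

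Let $F(n,S)$ be the least number of moves in a solution using at most $S$ pebbles, with $F(n,S)=\infty$ if there is none. The best time-space product is

$$TS(n)=\min_{S\ge 1}\ S\,F(n,S).$$

Logarithms are to base 2.

Bennett's recursive strategy [1], analyzed by Levine and Sherman [2] and optimized for the product in [5], bounds these quantities from above. Knill [3] found an exact recursion for $F$ and determined $TS(n)$ asymptotically (his Theorems 2.1 and 2.12). To get from the first result to the second, he proves that the differences $F(n+1,S)-F(n,S)$ are monotone in each variable, follows the minimizer of the recursion, and estimates by binomial coefficients where the differences pass each power of 2. Recently, Yokoyama [7] used these differences to find the exact time exponent at minimal space, and Thumann and Soloveichik [8] extended the recursion to a game with erasures.

We reprove the recursion as Theorem 2.2. The decomposition into three smaller games is Knill's. A change in the choice of the cut makes his residence intervals and his exchange argument on the first square unnecessary.

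We reprove the formula for $TS(n)$, with explicit bounds, as Theorem 2.5. Here the recursion and the entire analysis of its differences are replaced by one short induction, Lemma 2.4. The principle that a part of the board must either keep a pebble or be pebbled again is an old one in pebbling. The closest use of it that we recall is by Blocki, Holman and Lee [6], who apply it to fixed blocks to bound a different measure, the cumulative cost, and obtain $\sqrt2$ in place of $2$ in the exponent. We apply it to the gaps between the pebbles, with a bound that is linear in the length and so adds up over gaps of any sizes. No result from these papers is assumed below.

## 2 Analysis of the game

### 2.1 Plays

A *play* is a finite sequence of legal moves from any starting position. *Time $t$* refers to the position after $t$ moves. A *block* is a set of consecutive squares. We can regard a block as a board of its own, on whose first square a move is always legal. The following facts are immediate from the rule.

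**Observation 2.1**

*(i) A play run backward is a play.*

*(ii) The moves that a play makes in a block form a play on that block. Conversely, a play on a block can be carried out on the whole board if the block begins at $s_1$ or the square just before it holds a pebble.*

*(iii) If a play starts from the empty board and has a pebble on $s_n$ at time $t$, then every square has held a pebble by time $t$.*

### 2.2 The recursion for $F(n,S)$

**Theorem 2.2** (Knill) *We have $F(1,S)=1$ for $S\ge1$ and $F(n,1)=\infty$ for $n\ge2$. For $n,S\ge2$,*

$$F(n,S)=\min_{1\le m<n}\bigl(F(m,S)+F(m,S-1)+F(n-m,S-1)\bigr).$$

**Proof.** The case $n=1$ is clear. For $n\ge2$ the board holds at least two pebbles just after $s_n$ is pebbled, so $F(n,1)=\infty$. Now let $n,S\ge2$. Given $m$, write $L=\{s_1,\ldots,s_m\}$ and $R=\{s_{m+1},\ldots,s_n\}$.

For "$\le$", solve $L$ with $S$ pebbles. Keeping the pebble on $s_m$, solve $R$ with $S-1$ pebbles. Keeping the pebble on $s_n$, clear $L$ by running a solution with $S-1$ pebbles backward.

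For "$\ge$", we may assume $F(n,S)<\infty$. Take a shortest solution using at most $S$ pebbles. *Among the times at which the board holds at least two pebbles*, choose a time $t$ at which the leftmost pebble is farthest to the right, say on $s_m$. Then $m<n$, and at time $t$ the only pebble in $L$ is on $s_m$, while $R$ is occupied.

The block $R$ stays occupied after time $t$. For if it were empty at a time $u>t$, we could omit all moves in $R$ up to time $u$, since no move in $L$ depends on them. This would give a shorter solution using no more pebbles.

By Observation 2.1, the moves now split into three solutions.

1. The moves in $L$ up to time $t$ solve $L$ with at most $S$ pebbles.
2. The moves in $L$ after time $t$, run backward, solve $L$. They use at most $S-1$ pebbles, because $R$ is occupied.
3. The moves in $R$ solve $R$. They use at most $S-1$ pebbles, because with $S\ge2$ pebbles in $R$ the block $L$ would be empty, contrary to the choice of $t$.

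Hence $F(n,S)\ge F(m,S)+F(m,S-1)+F(n-m,S-1)$. ∎

### 2.3 Bounds on $F(n,S)$

The rest of the note does not use Theorem 2.2. The upper bound is Bennett's strategy.

**Lemma 2.3** *Let $b\ge2$ and $k\ge0$ be integers. If $1\le n\le b^k$, then*

$$F\bigl(n,\,k(b-1)+1\bigr)\le 2^k n.$$

**Proof.** We use induction on $k$. For $k=0$ we have $n=1$, and one move suffices. For $k\ge1$, cut the board into at most $b$ blocks of length at most $b^{k-1}$, and take for each block the solution given by the induction hypothesis. Run these solutions from left to right. Then, from right to left, run all but the last of them backward. This solves the board. At most $b-1$ pebbles lie outside the block being played, and a block of length $g$ costs at most $2\cdot2^{k-1}g$ moves. ∎

For the lower bound, define a *tour* of a board to be a play that starts and ends with the board empty and at some time has a pebble on the last square. These are the complete computations considered in [4, 7]. A tour run backward is again a tour.

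**Lemma 2.4** *For all $n,S\ge1$ and every integer $k\ge0$, a tour of $n$ squares using at most $S$ pebbles has at least $2^{k+1}\bigl(n-(2S)^k\bigr)$ moves. Consequently,*

$$F(n,S)\ge 2^k\bigl(n-(2S)^k\bigr).$$

**Proof.** We use induction on $k$, for all $n$ at once. Every square gains and loses a pebble during a tour, so there are at least $2n$ moves. This settles $k=0$.

Let $k\ge1$, and fix a time $t$ at which $s_n$ holds a pebble. Call the maximal blocks that are empty at time $t$ *gaps*, and let their lengths be $g_1,\ldots,g_p$. Each gap is directly followed by a pebble, so

$$p\le S \qquad\text{and}\qquad g_1+\cdots+g_p\ge n-S.$$

A gap is empty at time $0$ and at time $t$, and its last square holds a pebble in between by Observation 2.1(iii). So the moves made in the gap up to time $t$ form a tour of the gap. Running the whole tour backward shows that the moves made in the gap after time $t$ form a second one.

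These $2p$ tours have no move in common, and each uses at most $S$ pebbles. By induction, the total number of moves is at least

$$2\sum_{i=1}^{p}2^{k}\bigl(g_i-(2S)^{k-1}\bigr)\ \ge\ 2^{k+1}\bigl(n-S-S(2S)^{k-1}\bigr)\ \ge\ 2^{k+1}\bigl(n-(2S)^k\bigr).$$

The bound on $F$ follows because a solution followed by its reverse is a tour with twice as many moves and the same number of pebbles. ∎

### 2.4 Asymptotics of $TS$

**Theorem 2.5** *Let $n\ge2$ and $r=\sqrt{\log n}$. Then*

$$\tfrac1{32}\,2^{2r}n\ \le\ TS(n)\ \le\ 4(r+1)\,2^{2r}n.$$

*In particular, $TS(n)=2^{2\sqrt{\log n}\,(1+o(1))}\,n$.*

**Proof.** For the upper bound, put $k=\lceil r\rceil$ and $b=2^k$, so that $b^k\ge n$. Lemma 2.3 gives a solution with at most $k2^k$ pebbles and at most $2^kn$ moves. Thus $TS(n)\le k\,2^{2k}n\le4(r+1)2^{2r}n$.

For the lower bound, fix $S\ge1$ and let $k\ge0$ be the largest integer with $(2S)^k\le n/2$. Lemma 2.4 gives $F(n,S)\ge2^{k-1}n$. Since $k$ is largest and $r\ge1$,

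$$(k+1)\log(2S)>r^2-1\ge(r-1)^2.$$

The inequality of arithmetic and geometric means now yields $(k+1)+\log(2S)\ge2(r-1)$. Therefore

$$S\,F(n,S)\ \ge\ \frac n8\,2^{(k+1)+\log(2S)}\ \ge\ \frac{n}{32}\,2^{2r}.$$

∎
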